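# Solenoids in foliations: a short proof of the Clark–Hurder theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Hurder proved that a product foliation near a compact leaf $L$ with $H^1(L;\mathbb R)\neq0$, in codimension at least two, has arbitrarily small smooth perturbations with uncountably many non-homeomorphic solenoidal minimal sets. They also gave $C^0$ and $C^1$ embedding theorems for towers of coverings of a torus. We derive all these results from one explicit differential equation. The proof removes the algebraic hypothesis from their $C^1$ theorem and lowers its codimension from $2k$ to $2$. A short supplement shows that every solenoid over a torus is a minimal set of a $C^\infty$ foliation of codimension two.

## 1. Statements

Throughout, $q\ge2$, $D$ is the closed unit ball of $\mathbb R^q$, and $L$ is a closed connected smooth manifold, not necessarily orientable.

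A *solenoid with base $L$* is the inverse limit of a tower $L=M_0\leftarrow M_1\leftarrow\cdots$ of connected finite coverings of degree $>1$. The tower is called a *presentation*. It *embeds* in a foliation if there are compact leaves $L_\ell$ with closed tubular neighbourhoods $N_0\supset N_1\supset\cdots$ such that:

- the projections $N_\ell\to L_\ell$ restrict to coverings $L_{\ell+1}\to L_\ell$, forming a tower isomorphic to the given one;
- the map $(y_\ell)\mapsto\lim y_\ell$ is a homeomorphism from $\varprojlim L_\ell$ onto $\bigcap N_\ell$.

This is the notion of [CH], with the transverse geometry made explicit.

A *plug* is a foliation of $L\times D$ of codimension $q$, transverse to the fibres $\{x\}\times D$, with three properties.

- **(P1)** $L\times\{0\}$ is a leaf, and the foliation is the product foliation on $\{|z|\ge 2/3\}$.
- **(P2)** Holonomy transport between fibres preserves the Euclidean volume form.
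- **(P3)** The foliation is distal: when two distinct points of a fibre are transported along a path in $L$, their distance has a positive lower bound independent of the path.

Closeness of foliations means closeness of their tangent plane fields.

### Previous results

Solenoids over the circle are classical minimal sets of flows; see for example [BF, MM]. Solenoids over $\mathbb T^k$ embed topologically in $\mathbb R^{k+2}$ [KW], while codimension one is impossible [CF]. For differentiable foliations with leaves of higher dimension, the best results I know are the four main statements of Clark and Hurder [CH, §2], and I know of no proof other than theirs. See [H] for the wider embedding problem.

- **Theorem 2.1.** For $q\ge2k$, every presentation over $\mathbb T^k$ embeds in a $C^0$ plug, with its solenoid as a minimal set.
- **Theorem 2.2.** For $q\ge 2k$, a sub-presentation satisfying a certain algebraic summability condition embeds in this way in a $C^1$ plug.
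- **Theorem 2.3.** If $L$ is oriented and $H^1(L;\mathbb R)\ne0$, there are $C^\infty$ plugs arbitrarily close to the product with a solenoidal minimal set over $L$, lying in the closure of the compact leaves.
- **Corollary 2.4.** This is Theorem A(b) below.

### Results proved here

**Theorem A.** *Suppose $H^1(L;\mathbb R)\neq0$.*

*(a) Every $C^\infty$ neighbourhood of the product foliation of $L\times D$ contains a $C^\infty$ plug with continuum many pairwise non-homeomorphic minimal sets. Each of these is a solenoid with base $L$ and lies in the closure of the union of the compact leaves.*

*(b) Let $L$ be a leaf of a $C^\infty$ foliation $\mathcal F_0$ of codimension $q$ on a manifold $M$, and let $\mathcal F_0$ be a product on a saturated open neighbourhood $U$ of $L$. Then there are $C^\infty$ foliations, arbitrarily $C^\infty$-close to $\mathcal F_0$, with uncountably many pairwise non-homeomorphic solenoidal minimal sets in $U$. If $\mathcal F_0$ is distal with a smooth transverse invariant volume form, the same holds for these foliations.*

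**Theorem B.** *For all $k\ge1$ and $q\ge2$, every presentation over $\mathbb T^k$ embeds in a $C^1$ plug on $\mathbb T^k\times D$, with its solenoid as a minimal set.*

Theorem A contains Theorem 2.3 and Corollary 2.4 of [CH]. Theorem B contains Theorems 2.1 and 2.2, with no algebraic hypothesis and with $q\geq 2$ in place of $q\ge2k$.

The next result is not needed for these. It answers Question 9.2 and the first part of Question 9.4 of [CH].

**Theorem C.** *For all $k\ge1$ and $q\ge2$, every solenoid with base $\mathbb T^k$ is homeomorphic to a minimal set of a $C^\infty$ plug on $\mathbb T^k\times D$.*

To my knowledge, Theorem C and the strengthening in Theorem B are new.

### What is simpler

The picture of nested rotating discs is classical, and it also underlies [CH]. The proof in [CH, §§3–8] repeatedly performs surgery with flat bundles, re-frames each new tube, and then recovers the holonomy in order to estimate its derivatives of every order. A second infinite iteration and Baer's classification of rank-one groups give the uncountable family. Three observations replace this work.

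1. The whole foliation is given by one series, (2) below. Each term is a vector field fixed by earlier choices, multiplied by a new constant $1$-form. Smoothness therefore needs no computation of higher derivatives.
2. Keeping a central ball at every stage puts all the solenoids into the same plug at once. A countability argument distinguishes them.
3. Every chain of dual lattices has a summable sequence of generators. This makes a separate $C^0$ theory and the "standard representations" of [CH] unnecessary.

Choosing each rational parameter after the previous stage is fixed is the device of Anosov and Katok [AK]. The packing argument behind the third observation is Gromov's short-basis trick [G]. No result of the cited papers is used in the proofs.

## 2. The construction

Fix a smooth map $\tau:L\to\mathbb T^k=\mathbb R^k/\mathbb Z^k$ that is surjective on fundamental groups. Then
$$\hat L=\{(x,t)\in L\times\mathbb R^k:\ \tau(x)=t \bmod \mathbb Z^k\}$$
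is a connected covering of $L$ with deck group $\mathbb Z^k$.

Write $\mathbb R^q=\mathbb C\times\mathbb R^{q-2}$. Let $R(s)$ multiply the first factor by $e^{2\pi is}$, and let $J=R'(0)$. Fix a smooth radial function $\mu$ on $\mathbb R^q$, equal to $1$ for $|w|\le1/2$ and to $0$ for $|w|\ge2/3$. The vector field
$$Y(w)=\mu(w)Jw$$
is divergence-free and invariant under every $R(s)$. Its flow is $w\mapsto R(s\mu(w))w$.

The only data are vectors $a_1,a_2,\ldots\in\mathbb Q^k$. Put $b_0=0$ and $b_n=a_1+\dots+a_n$. Let $d_n$ be the least positive integer with $d_nb_n\in\mathbb Z^k$.

### Moving balls

Put $r_0=1$. For $n\ge1$ put
$$r_n=\frac{r_{n-1}}{9d_n},\qquad u_n=\Big(\frac{r_{n-1}}3,\,0\Big),\qquad V_n=\{0\}\cup\{R(j/d_n)u_n:\ j\in\mathbb Z\}.$$
A *word of length $n$* is an element $v=(v_1,\dots,v_n)$ of $V_1\times\dots\times V_n$. For $t\in\mathbb R^k$, let
$$c_v(t)=\sum_{j=1}^nR(b_j\cdot t)\,v_j,$$
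and let $B_v(t)$ be the closed ball of radius $r_n$ about $c_v(t)$. We call it a ball of *level $n$*. The empty word gives $D$.

Distinct points of $V_{n+1}$ are at least $r_n/(3d_{n+1})=3r_{n+1}$ apart, and $r_n/3+r_{n+1}<r_n/2$. So the *children* $B_{(v,u)}(t)$, $u\in V_{n+1}$, are pairwise disjoint and lie within distance $r_n/2$ of $c_v(t)$. By induction, for each $t$ the balls of a given level are pairwise disjoint.

The group $\mathbb Z^k$ permutes the words of length $n$ by $(\gamma v)_j=R(b_j\cdot\gamma)v_j$, and
$$c_v(t+\gamma)=c_{\gamma v}(t).\tag{1}$$

### The equation

Place a rescaled copy of $Y$ in each ball of level $n$:
$$X_n(t,z)=\sum_{v\text{ of length }n} r_n\,Y\!\left(\frac{z-c_v(t)}{r_n}\right).$$
This field is smooth, divergence-free in $z$, and zero for $|z|\ge2/3$. By (1) it is $\mathbb Z^k$-periodic in $t$. It depends only on $a_1,\dots,a_n$.

Our foliation is given by
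$$\boxed{\ dz=\Omega(t,z),\qquad \Omega=\sum_{n\ge0}X_n(t,z)\,(a_{n+1}\cdot dt).\ }\tag{2}$$

Fix $\varepsilon>0$ and an integer $\nu\ge1$, and put
$$\delta_n=\frac{\varepsilon\,2^{-n-1}}{1+\|X_n\|_{C^{\nu+n}}}>0.$$
This number depends on $a_1,\dots,a_n$ but not on later terms.

**Lemma 1.** *(i) If $\sum|a_n|<\infty$, the series (2) converges in $C^1$.*

*(ii) If $|a_{n+1}|\le\delta_n$ for all large $n$, then $\sum|a_n|<\infty$ and $\Omega$ is $C^\infty$. If this holds for all $n\geq0$, then also $\|\Omega\|_{C^\nu}\le\varepsilon$.*

*Proof.* (i) The summands of $X_n$ have disjoint supports, and the factors $r_n$ cancel in their first derivatives. Since $\sum_j|v_j|<1$, we have $|\partial_tc_v|\le2\pi\sum_i|a_i|$. Hence $\|X_n\|_{C^1}$ is bounded independently of $n$.

(ii) If $|a_{n+1}|\le\delta_n$, then both $|a_{n+1}|$ and the $C^{\nu+n}$ norm of the $n$th term of (2) are at most $\varepsilon2^{-n-1}$. ∎

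Assume from now on that $\sum|a_n|<\infty$.

**Lemma 2.** *The equation $dz=\tau^*\Omega$ defines a $C^1$ plug on $L\times D$. The plug is $C^\infty$ if $\Omega$ is.*

*Proof.* **The truncated equation.** Let $T_n^s$ be the flow of $X_n(0,\cdot)$. Define diffeomorphisms of $D$ by
$$H^0_t=\mathrm{id},\qquad H^{n+1}_t=H^n_t\circ T_n^{\,a_{n+1}\cdot t}.$$
For a word $v$ of length $n$ and $|w|\le r_n$, we claim that
$$H^n_t(c_v(0)+w)=c_v(t)+R(b_n\cdot t)\,w.\tag{3}$$
This is clear for $n=0$. Assume it for $n$, and let $u\in V_{n+1}$ and $|w|\le r_{n+1}$. Since $|u+w|<r_n/2$, the map $T_n^{a_{n+1}\cdot t}$ sends $c_v(0)+u+w$ to $c_v(0)+R(a_{n+1}\cdot t)(u+w)$. Then $H_t^n$ sends this point to $c_v(t)+R(b_{n+1}\cdot t)(u+w)$, which proves (3) for $n+1$.

By (3) and the rotation invariance of $Y$, the map $H^n_t$ pushes $X_n(0,\cdot)$ forward to $X_n(t,\cdot)$. Let $\Omega_n=\sum_{j<n}X_j\,(a_{j+1}\cdot dt)$. The chain rule and induction give
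$$d_tH^n_t(z)=\Omega_n(t,H^n_t(z)).\tag{4}$$

**The limit.** For $m\ge n$, the flow $T_m$ preserves each level-$n$ ball $B_v(0)$ and fixes all points outside these balls. By (3), $|H^m_t-H^n_t|\le2r_n$. So $H^n$ converges uniformly to a map $H$, and (4) gives
$$H_0=\mathrm{id},\qquad d_tH_t(z)=\Omega(t,H_t(z)).$$
In particular, $y(s)=H_{st}(z)$ solves the ordinary differential equation
$$y'=\sum_n(a_{n+1}\cdot t)\,X_n(st,y),\qquad y(0)=z.$$
The right side is as smooth as $\Omega$, is divergence-free in $y$, and vanishes for $|y|\ge2/3$. Hence $H$ is as smooth as $\Omega$ in $(t,z)$, and each $H_t$ is a volume-preserving diffeomorphism of $D$ fixing $\{|z|\ge2/3\}$ pointwise.

For words $v$ of length $n$, passing to the limit also gives
$$H_t(B_v(0))=B_v(t),\quad H_t(c_v(0))=c_v(t),\quad H_t=H^n_t\ \text{ off }\bigcup_vB_v(0).\tag{5}$$
The middle identity holds because $c_v(0)=c_{(v,0,\dots,0)}(0)$ is fixed by every $T_m$ with $m\ge n$. The empty word gives $H_t(0)=0$.

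**The foliation.** Periodicity of $\Omega$ and uniqueness of solutions give $H_{t+\gamma}=H_tH_\gamma$ for $\gamma\in\mathbb Z^k$. So the graphs of the maps $(x,t)\mapsto H_t(z)$, which foliate $\hat L\times D$, are permuted by the deck group. They descend to a foliation of $L\times D$ tangent to $dz=\tau^*\Omega$, with leaves
$$\{(x,H_t(z)):\ (x,t)\in\hat L\},\qquad z\in D.$$
Its holonomy transports are the maps $H_{t'}H_t^{-1}$. This proves (P1) and (P2).

**Distality.** Let $z\ne z'$. Let $n$ be the largest level at which both points lie in one ball $B=B_v(0)$. Let $Z$ be the child of $B$ containing $z$ if there is one, and $Z=\{z\}$ otherwise. Define $Z'$ likewise. These compact sets are disjoint. By (5) at level $n+1$, and because $H_t^n$ is an isometry on $B$,
$$|H_t(z)-H_t(z')|\ge\inf_s\operatorname{dist}(T_n^sZ,\,T_n^sZ').$$
The Lipschitz function $y\mapsto\mu((y-c_v(0))/r_n)$ on $B$ is invariant under $T_n$. It is constant on $Z$ and constant on $Z'$. If the two constants differ, the Lipschitz bound makes the infimum positive. If they agree, $T_n^s$ moves $Z\cup Z'$ by a single rotation, so the infimum equals $\operatorname{dist}(Z,Z')>0$. This proves (P3). ∎

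### The minimal sets

For an infinite word $v\in\prod_{j\ge1}V_j$, put
$$\Lambda_n=\{\gamma\in\mathbb Z^k:\ b_j\cdot\gamma\in\mathbb Z\text{ for all }j\le n\text{ with }v_j\ne0\}.$$
These form a decreasing sequence of finite-index subgroups, possibly with repetitions.

**Lemma 3.** *The tower $(\hat L/\Lambda_n)$ embeds in the plug, as does each subsequence of it. Its inverse limit is carried onto a minimal set $S_v$, which lies in the closure of the union of the compact leaves.*

*Proof.* Let $v|n$ consist of the first $n$ letters of $v$. Its stabilizer in $\mathbb Z^k$ is $\Lambda_n$. By (1), the balls $B_{v|n}(t+\gamma)$ and $B_{v|n}(t)$ are equal if $\gamma\in\Lambda_n$ and disjoint otherwise. Hence
$$(\hat L/\Lambda_n)\times r_nD\longrightarrow L\times D,\qquad([x,t],w)\longmapsto(x,\,c_{v|n}(t)+w)$$
is a smooth embedding. Call its image $N_n$, and call its core $L_n\cong\hat L/\Lambda_n$. By (5), $N_n$ is saturated and $L_n$ is a compact leaf.

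For $m>n$ we have $B_{v|m}(t)\subset B_{v|n}(t)$. So $N_m\subset N_n$, and the projection $N_n\to L_n$ restricts to the natural covering $L_m\to L_n$.

Put $S_v=\bigcap N_n$. A point $(y_n)$ of $\varprojlim L_n$ is the sequence of centres of a nested sequence of fibres of the tubes. Each such sequence of fibres shrinks to one point of $S_v$, and each point of $S_v$ lies in exactly one such sequence. Thus $(y_n)\mapsto\lim y_n$ is a bijection onto $S_v$. It is a uniform limit of continuous maps on a compact space, hence a homeomorphism. This also shows that $S_v$ lies in the closure of $\bigcup L_n$. The same argument applies to subsequences.

Finally, by (5), a leaf in $S_v$ meets every fibre $\{x\}\times B_{v|n}(t)$ of $N_n$. It therefore passes within $2r_n$ of every point of $S_v$, for every $n$. So $S_v$ is minimal. ∎

## 3. Proof of Theorem A

**(a)** Since $H^1(L;\mathbb R)\ne0$, there is a surjection $\pi_1(L)\to\mathbb Z$. It is induced by a smooth map $\tau:L\to\mathbb R/\mathbb Z$. Apply §2 with $k=1$.

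Reduced fractions whose denominator is a prime above any given bound are dense in $\mathbb R$. So we can successively choose reduced fractions $b_n$, with prime denominators $p_1<p_2<\cdots$, such that $|b_{n+1}-b_n|\le\delta_n$ for all $n\ge0$. Lemmas 1 and 2 give a $C^\infty$ plug with $\|\Omega\|_{C^\nu}\le\varepsilon$. Since $\tau$ is fixed and $\nu,\varepsilon$ are arbitrary, the plug can be placed in any $C^\infty$ neighbourhood of the product.

Let $P$ be an infinite subset of $\{p_1,p_2,\dots\}$. Take $v_n=u_n$ if $p_n\in P$, and $v_n=0$ otherwise. Then $\Lambda_n=Q_n\mathbb Z$, where $Q_n$ is the product of those of $p_1,\dots,p_n$ that lie in $P$. Lemma 3 gives a minimal set
$$S_P\cong\varprojlim\hat L/Q_n\mathbb Z$$
in the closure of the compact leaves. After deleting repeated terms of the tower, we see that $S_P$ is a solenoid with base $L$.

It remains to count homeomorphism types. For a compact metric space $S$ and a continuous map $f:S\to\mathbb R/\mathbb Z$, put
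$$\Pi(f)=\{p\text{ prime}:\ f=pg\text{ for some continuous }g:S\to\mathbb R/\mathbb Z\}.$$
If $f$ and $f'$ are at uniform distance less than $1/2$, then $f-f'$ lifts to a continuous real function, so $\Pi(f)=\Pi(f')$. The space $C(S,\mathbb R/\mathbb Z)$ is separable. Hence only countably many sets $\Pi(f)$ occur for a given $S$, and this countable family is a topological invariant of $S$.

We claim that the map $f(x,z)=\tau(x)$ on $S_P$ has $\Pi(f)=P$.

If $p\in P$, then $p\mid Q_n$ for some $n$. The function $t/p \bmod 1$ is then well defined on $\hat L/Q_n\mathbb Z$, and its pullback $g$ to $S_P$ satisfies $f=pg$.

Conversely, suppose $f=pg$, and let $\iota:\hat L\to S_P$ be the natural map to the inverse limit. The continuous function $g(\iota(x,t))-t/p$ takes values in the finite group $\frac1p\mathbb Z/\mathbb Z$, so it is constant on the connected space $\hat L$. Since $\iota(x,t+Q_n)\to\iota(x,t)$, we get $Q_n/p\to0$ in $\mathbb R/\mathbb Z$. So $p\mid Q_n$ for large $n$, and $p\in P$.

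Each homeomorphism type therefore arises from only countably many sets $P$. There are continuum many $P$, hence continuum many types.

**(b)** Choose a small product tube $L\times D\subset U$, and replace $\mathcal F_0$ on it by a plug from (a). By (P1) the result is a smooth foliation. It is as close to $\mathcal F_0$ as we wish, and it has the required minimal sets.

Suppose $\mathcal F_0$ has an invariant transverse volume form, equal to $\rho(z)\,dz_1\wedge\dots\wedge dz_q$ near $L$. Before choosing the tube, replace the coordinate $z_1$ by $\int_0^{z_1}\rho(s,z_2,\dots,z_q)\,ds$. After rescaling, the form is a constant multiple of the Euclidean one on $D$. By (P1) and (P2) it extends invariantly across the plug.

Suppose $\mathcal F_0$ is distal. This means that, in some foliation atlas, two distinct plaques of a chart stay a distance bounded away from zero when continued along common chains of charts. The property passes to refinements by sub-boxes. So, with the tube small enough, we may assume that the atlas consists of:

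- finitely many boxes $O\times\operatorname{int}D$, with $O\subset L$ a small convex ball;
- boxes disjoint from $K=L\times\frac23D$.

All these sets are also foliation boxes for the new foliation, and $K$ is saturated for both foliations. Consider two plaques continued along a common chain. If neither lies in $K$, both plaque chains are those of $\mathcal F_0$, and the hypothesis applies. If one lies in $K$, every box of the chain is of the first kind. Then (P3) bounds their fibrewise distance from below. Since these plaques are graphs of uniformly bounded slope, their distance is bounded below as well. ∎

## 4. Proof of Theorem B

Take $L=\mathbb T^k$ and $\tau=\mathrm{id}$, so that $\hat L=\mathbb R^k$. By covering space theory, the given tower is isomorphic to $(\mathbb R^k/\Gamma_\ell)$ for a chain $\mathbb Z^k=\Gamma_0\supsetneq\Gamma_1\supsetneq\cdots$ of finite-index subgroups. The dual lattices
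$$\Gamma_\ell^*=\{a\in\mathbb R^k:\ a\cdot\Gamma_\ell\subset\mathbb Z\}\subset\mathbb Q^k$$
increase, and each has finite index in the next.

Start with $G_0=\mathbb Z^k$. Given $G_{n-1}$ with $\Gamma_{\ell-1}^*\subset G_{n-1}\subsetneq\Gamma_\ell^*$, let $a_n$ be a shortest vector of $\Gamma_\ell^*\setminus G_{n-1}$, and put $G_n=G_{n-1}+\mathbb Za_n$. Since the indices are finite, every $\Gamma_\ell^*$ occurs among the $G_n$.

The choice of $a_n$ gives
$$|a_n-g|\ge|a_n|\qquad\text{for all }g\in G_{n-1}.$$
Taking for $g$ a nearest point of $\mathbb Z^k$ shows that $|a_n|\le\sqrt k/2$. Taking $g=a_j$ with $j<n$ shows that the terms with $\rho<|a_n|\le2\rho$ are more than $\rho$ apart from one another. The balls of radius $\rho/2$ about these terms are disjoint and lie in a ball of radius $5\rho/2$, so there are at most $5^k$ of them. Summing over dyadic ranges gives
$$\sum_n|a_n|\le5^k\sum_{i\ge0}2^{-i}\frac{\sqrt k}{2}=5^k\sqrt k.$$

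Lemmas 1 and 2 now give a $C^1$ plug. Take the word $v=(u_1,u_2,\dots)$. Since $b_1,\dots,b_n$ and $a_1,\dots,a_n$ generate the same group, $\Lambda_n=G_n^*$. So $(\Gamma_\ell)$ is a subsequence of $(\Lambda_n)$, and Lemma 3 finishes the proof. ∎

This completes the proof of all four main statements of [CH].

## 5. Supplement: proof of Theorem C

Let $(\Gamma_\ell)$ be as in §4, and put $A=\bigcup\Gamma_\ell^*$. It suffices to find $a_n\in A$ that generate $A$ together with $\mathbb Z^k$ and satisfy $|a_{n+1}|\le\delta_n$ for all large $n$.

Indeed, the plug is then $C^\infty$. The groups $G_n=\mathbb Z^k+\mathbb Za_1+\dots+\mathbb Za_n$ and the groups $\Gamma_\ell^*$ are finitely generated and have the same union, so each member of one sequence lies in a member of the other. For $v=(u_1,u_2,\dots)$, the chains $(\Lambda_n)=(G_n^*)$ and $(\Gamma_\ell)$ are therefore mutually cofinal. Lemma 3 gives $S_v\cong\varprojlim\mathbb R^k/\Gamma_\ell$.

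The group $A/\mathbb Z^k$ is a countable torsion subgroup of $\mathbb T^k$. Let $C$ be the identity component of its closure, which is a torus. Then $W=(A/\mathbb Z^k)\cap C$ is dense in $C$ and has finite index in $A/\mathbb Z^k$.

**Claim.** *Let $y\in W$ have order a power of a prime $p$. We can choose $y_1\in W$ arbitrarily close to $0$ and then, with $y_1$ fixed, choose $y_2\in W$ arbitrarily close to $0$, so that $y\in\mathbb Zy_1+\mathbb Zy_2$.*

*Proof.* The $p$-primary part $E$ of $W$ lies in $(\mathbb Z[1/p]/\mathbb Z)^k$. That group satisfies the descending chain condition on subgroups, because every proper subgroup of each factor is finite. So for some $h$, the group $E'=p^hE$ satisfies $pE'=E'$.

The group $p^hW$ is dense in $p^hC=C$. Choose $y_1\in y+p^hW$ close to $0$. Its $p$-primary component is an integer multiple of $y_1$, and has the form $y+w_0$ with $w_0\in E'$.

Choose $w_1,w_2,\ldots\in E'$ with $pw_{i+1}=w_i$. By compactness there are $i<j$ for which $y_2=w_j-w_i$ is as close to $0$ as we wish. Now
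$$p^jy_2=(1-p^{j-i})\,w_0$$
generates $\mathbb Zw_0$, because $w_0$ has $p$-power order. So both $y+w_0$ and $w_0$ lie in $\mathbb Zy_1+\mathbb Zy_2$. This proves the claim.

Begin the sequence $(a_n)$ with lifts to $A$ of finitely many coset representatives of $W$ in $A/\mathbb Z^k$. Then run through the elements $y\in W$ of prime-power order, which generate $W$. For each $y$, with $a_1,\dots,a_n$ already chosen, append a lift $a_{n+1}$ of $y_1$ with $|a_{n+1}|\le\delta_n$, and then a lift $a_{n+2}$ of $y_2$ with $|a_{n+2}|\le\delta_{n+1}$. The claim allows these choices in this order, and the resulting sequence has both required properties. ∎
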